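\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\widetilde\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[The factor filtration of Eisenstein series]{The factor filtration of individual Eisenstein series modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq5$ be prime. Ahlgren, Castillo and Williams proved that a $p$-integral Eisenstein series $G_k$ is congruent modulo $p^m$ to a power of $E_{p-1}$ times a form of weight at most $mp$. We determine the least possible weight for every $k$ and $m$, with an error $O(\log m)$ which is uniform in $k$. The answer depends on the $p$-adic distance from $k$ to smaller weights. For large $k$, its ratio to $m$ accumulates on the whole interval $[1-p^{-2},\,p-p^{-1}]$. We also find the exact value at explicit exponents $m$, given by valuations of binomial coefficients. Both results are extended to $E_k$ with $(p-1)\mid k$, with no restriction on $m$.
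\end{abstract}

\maketitle

\section{Introduction}

For even $k\geq4$ we consider the Eisenstein series
\[
G_k=-\frac{B_k}{2k}E_k=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n,
\]
and we put $E_0=1$. Fix a prime $p\geq5$, write $v$ for the $p$-adic valuation, and let $M_k$ be the module of level one modular forms of weight $k$ over $\Z_{(p)}$. The \emph{factor filtration} of $f\in M_k$, introduced by Ahlgren, Raum and Richter \cite{ARR}, is
\[
\ff_{p^m}(f):=\min\{w:\ f\equiv gE_{p-1}^n\pmod{p^m}\text{ for some $g\in M_w$, $n\geq0$}\}.
\]

Suppose that $(p-1)\nmid k$. The Kummer congruences give $\ff_p(G_k)\leq p+1$, and Ahlgren, Hanson, Raum and Richter \cite{AHRR} showed that $\ff_{p^2}(G_k)\leq2p-4$. Ahlgren, Castillo and Williams \cite[Theorem~1.1]{ACW} expressed $G_k$ modulo $p^m$ through $E_{p-1}$ and $m$ Eisenstein series of low weight, and deduced that
\[
\ff_{p^m}(G_k)\leq mp.
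\]
For $m=3,4$ they found smaller bounds when $k$ lies in certain classes modulo powers of $p$. For $(p-1)\mid k$ they treated $E_k$ in the range $m<p$. In that case an overconvergence theorem of Kiming and Rustom \cite[Theorem~C]{KR} implies that $\ff_{p^m}(E_k)\leq\rho m$ for all $m$, where
\[
\rho:=p-\frac1p.
\]

All of these results are upper bounds. Our aim is to find the true size of the filtration in each individual weight. Define
\begin{equation}\label{eq:W}
W(k,m):=\min\Big\{k,\ \min_{k'}\max\big\{k',\ \rho\,(m-v(k-k')),\ (p^2-1)(m-k')\big\}\Big\},
\end{equation}
where $k'$ runs over the integers with $4\leq k'<k$ and $k'\equiv k\pmod{p-1}$. Implied constants in this paper depend only on $p$.

\begin{theorem}\label{thm:G}
Suppose that $k\geq4$ is even with $(p-1)\nmid k$, and that $m\geq2$. Then
\[
\ff_{p^m}(G_k)=W(k,m)+O(\log m).
\]
\end{theorem}

\begin{theorem}\label{thm:E}
Suppose that $k$ is a positive multiple of $p-1$, and that $m\geq2$. Then
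\[
\ff_{p^m}(E_k)=\min\big\{W(k,m),\ \rho\max\{m-v(k),0\}\big\}+O(\log m).
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item If $k$ is $p$-adically close to $k'$, then $G_k$ is close to $G_{k'}(q)-p^{k'-1}G_{k'}(q^p)$. These two terms are responsible for the first and third entries of the maximum in \eqref{eq:W}. The error in the approximation is responsible for the second.
\item Since $v(k-k')\leq\log_pk$, we have $\ff_{p^m}(G_k)=\min\{k,\rho m\}+O(\log km)$.
\end{enumerate}
\end{remarks}

\begin{corollary}\label{cor:range}
If $(p-1)\nmid k$ and $m\geq 2$, then
\[
\min\{k,(1-p^{-2})m\}-O(\log m)\leq\ff_{p^m}(G_k)\leq\rho m+O(1).
\]
Let $m\to\infty$, and let $k\geq pm$ vary in a fixed nonzero even class modulo $p-1$. Then the set of limit points of $\ff_{p^m}(G_k)/m$ is $[1-p^{-2},\,p-p^{-1}]$.
\end{corollary}

The logarithmic term reflects base $p$ digits, and we can compute it exactly at many exponents. Write
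\[
k=\kappa+\alpha(p-1),\qquad \kappa\in\{0\}\cup\{4,6,\dots,p-3\}\cup\{p+1\}.
\]
If $\kappa>0$, put $\delta=0$ and $F=G_k$. If $\kappa=0$, put $\delta=1$ and $F=E_k$.

\begin{theorem}\label{thm:exact}
Let $0\leq b<\alpha$, with $p\nmid b$ if $\kappa=0$, and put $n=\kappa+pb$. Suppose that
\begin{align}
v(\alpha-b-d)+\delta\,(1+v(b+d))&<(p-1)d&&\text{for }1\leq d<n,\label{eq:H1}\\
v\big(n(n+1)\cdots(n+j-1)\big)&<j&&\text{for }j>\delta.\label{eq:H2}
\end{align}
Define
\[
m_b:=n+\delta\,v(k)+v\left(\binom{\alpha-b-1}{n-1}\right).
\]
Then $\ff_{p^m}(F)=pn-b$ for $m=m_b$, and $\ff_{p^m}(F)<pn-b$ for $m<m_b$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Suppose that $\kappa>0$. For given $b$, condition \eqref{eq:H1} excludes a proportion at most $1/(p^{p-1}-1)$ of all $\alpha$. By Lemma~\ref{lem:H2}, condition \eqref{eq:H2} excludes a proportion at most $1/(p^2-p)$ of all $b$.
\item If $b$ and $b+1$ both satisfy the hypotheses, then the filtration is known up to a bounded error at all intermediate exponents:
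\[
0\leq\ff_{p^m}(F)-(pn-b)<p^2-1\qquad\text{for }m_b\leq m<m_{b+1}.
\]
\item The error in Theorem~\ref{thm:G} cannot be replaced by $o(\log m)$; see Section~\ref{sec:last}.
\end{enumerate}
\end{remarks}

For example, take $\kappa=4$ and $b=0$. We obtain $\ff_{p^4}(G_k)=4p$ whenever $k>4$ and $\alpha\not\equiv1,2,3\pmod p$. These are the weights for which \cite[Corollary~5.2(2)]{ACW} gives the upper bound $4p$. For $p=7$ and $k=2026$, the choices $b=0,1,2$ give
\[
\ff_{7^5}(G_k)=28,\qquad \ff_{7^{11}}(G_k)=76,\qquad \ff_{7^{18}}(G_k)=124.
\]
The value $\ff_{7^8}(G_k)=52$ was found by computer in \cite{ACW}.

To prove these results we expand Eisenstein series at the supersingular points and regard each coefficient as a function of the weight. The use of finite differences in the weight comes from \cite{ACW} and Sun \cite{Sun}. Bounds for $f(q^p)/E_{p-1}^n$ via the canonical subgroup appear in \cite{KR}. Advocaat, Kiming and Wiese \cite{AKW} bounded Katz expansions by interpolation in the weight. Our additional observation is that certain coefficients nearly vanish on a long interval of weights, and can be evaluated at the weight just below it. This forces them to behave like a single binomial coefficient.

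Sections~\ref{sec:prelim} and~\ref{sec:bounds} contain background and first estimates. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. In Section~\ref{sec:asymp} we apply the same method to $G_k(q^p)$ and deduce the remaining results. The last section describes what is left open.

\section{Preliminaries}\label{sec:prelim}

Write $A=E_{p-1}$. Let $V$ be the operator $q\mapsto q^p$ and let $U$ be its usual left inverse. We fix $\kappa$, and hence $\delta$. For integers $y\geq0$ put $k_y=\kappa+y(p-1)$, and let $F_y$ be $G_{k_y}$ if $\kappa>0$ and $E_{k_y}$ if $\kappa=0$. Define
\[
F_y^*:=\varepsilon_y\big(F_y-p^{k_y-1}VF_y\big),\qquad \varepsilon_y:=(1-p^{k_y-1})^{-\delta}.
\]
Then $UF_y^*=F_y^*$ and $F_y\equiv F_0\pmod p$. If $k_y>0$, then $\varepsilon_y$ is a unit and $F_y^*\equiv F_y\pmod{p^{k_y-1}}$. If $k_y=0$, then $F_y^*=1$.

We recall some facts from Katz \cite[Chapters~2 and~3]{Katz}; see also \cite[\S3]{Buz}. Let $\OO$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and let $s$ be a supersingular point of the modular curve of full level $3$ over $\OO$. Trivialize the sheaf of invariant differentials near $s$. The form $A$ lifts the Hasse invariant, which has simple zeros, so $A$ becomes a local parameter $u$ at $s$. A $p$-adic modular form $f$ of level one over $\Z_p$ then has an expansion
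\[
f=\sum_{i\in\Z}c_i(f)u^{-i},\qquad c_i(f)\in\OO.
\]
If $p^r$ divides the $q$-expansion of $f$, then it divides every $c_i(f)$. We suppress $s$ from the notation. Our estimates hold at every $s$ unless we say otherwise.

For a point $P$ in the residue disc of $s$, put $h(P)=v(u(P))$. We compute $v(f(P))$ using a generator $\omega$ of the differentials at $P$. Set
\[
v_\tau(f):=\inf_i\big(v(c_i(f))-i\tau\big).
\]
If $\tau$ is rational and $f$ converges on the circle $h(P)=\tau$, then $v_\tau(f)$ is the minimum of $v(f(P))$ on that circle.

Suppose that $0<h=h(P)<p/(p+1)$. The elliptic curve at $P$ has a canonical subgroup. Let $P'$ be the quotient and $\check\pi$ the dual of the quotient map, so that $Vf(P,\omega)=f(P',\check\pi^*\omega)$. The nonzero points of the canonical subgroup have valuation $(1-h)/(p-1)$ in the formal group. Hence $\check\pi^*\omega$ is a generator times an element of valuation $h$. For $f$ of weight $w$ we have
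\begin{equation}\label{eq:frob}
v(Vf(P))=v(f(P'))-wh,\qquad
h(P')=\begin{cases}ph,&h<\frac1{p+1};\\[2pt] 1-h,&h>\frac1{p+1}.\end{cases}
\end{equation}
For $f\in M_w$, the form $Vf$ converges for $h<p/(p+1)$, and $V^2f$ converges for $h<1/(p+1)$. If $f$ has weight $k_y$ and $h<1/(p+1)$, then \eqref{eq:frob} gives
\begin{equation}\label{eq:frob2}
v\big((Vf/A^y)(P)\big)=v\big((f/A^y)(P')\big)-\kappa h.
\end{equation}

The map $P\mapsto P'$ lifts Frobenius. In the local parameters it is therefore given by a Laurent series $\varphi$ over $\OO$ with
\begin{equation}\label{eq:lift}
\varphi(u)\equiv\lambda(u^p)\pmod p\qquad\text{for some }\lambda\in T\cdot\OO[\![T]\!]^\times.
\end{equation}
Finally, $pU$ is the trace of this map. Thus for $h<1/(p+1)$ we have
\begin{equation}\label{eq:trace}
VUf(P,\omega)=\frac1p\sum_{j=1}^pf(P_j,\omega_j),
\end{equation}
where each $(P_j,\omega_j)$ has the same image $(P',\check\pi^*\omega)$ as $(P,\omega)$. The point $P_j$ lies in the same disc as $P$, it has $h(P_j)=h$, and $\omega_j$ is a generator.

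Call $s$ \emph{good} if $F_0$ does not vanish at $s$. Good points exist, since otherwise $F_0\equiv Ag\pmod p$ with $g\in M_{\kappa-p+1}=\{0\}$. They are permuted by Frobenius.

We will study the coefficients of four forms of weight $\kappa$:
\begin{align*}
\beta_i(y)&:=c_i(F_y^*/A^y),&\gamma_i(y)&:=c_i(VF_y^*/A^y),\\
\phi_i(y)&:=c_i(VF_y/A^y),&\psi_i(y)&:=c_i(V^2F_y/A^y).
\end{align*}
The pole of $F_y/A^y$ has order at most $y$. Therefore
\begin{align}
v(\beta_i(y))&=k_y-1+v(\phi_i(y))&&\text{for }0\leq y<i,\label{eq:betaphi}\\
\gamma_i(y)&=\varepsilon_y\big(\phi_i(y)-p^{k_y-1}\psi_i(y)\big)&&\text{for }y\geq1.\label{eq:gammaphi}
\end{align}
If $\kappa=0$ and $i\geq1$, then $\beta_i(0)=\gamma_i(0)=\phi_i(0)=0$. Let $\Delta$ denote the forward difference in $y$.

\begin{lemma}\label{lem:regular}
For all $i$ and all $r,y\geq0$, both $\Delta^r\beta_i(y)$ and $\Delta^r\gamma_i(y)$ are divisible by $p^r$.
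\end{lemma}

\begin{proof}
Put $T_y=(1+p)^{k_y}-1$. By Iwasawa's theorem \cite[Theorem~7.10 and Lemma~7.12]{Was}, there is $g\in\Z_p[\![T]\!]$, invertible if $\kappa=0$, such that
\[
(1-p^{k_y-1})B_{k_y}/k_y=g(T_y)/T_y^{\delta}\qquad\text{when }k_y>0.
\]
It follows that each Fourier coefficient of $F_y^*$, and so of $VF_y^*$, is a uniform limit of $\Z_p$-linear combinations of functions $y\mapsto x^y$ with $x\in1+p\Z_p$. The lemma follows from
\[
\Delta^r(x/A)^y=(x/A)^y(x/A-1)^r\equiv0\pmod{p^r}.\qedhere
\]
\end{proof}

\begin{remark}
Truncating the Newton series of $F_y^*/A^y$ after $m$ terms recovers \cite[Theorem~1.1]{ACW}. For $\kappa=0$ it gives the congruence for $E_k$ proposed in \cite[\S6]{ACW}.
\end{remark}

By the lemma, $\beta_i$ and $\gamma_i$ extend continuously to $\Z_p$. Any continuous function $f$ on $\Z_p$ has the Newton expansion
\begin{equation}\label{eq:newton}
f(x)=\sum_{r\geq0}\binom{x-y}{r}\Delta^rf(y).
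\end{equation}

\begin{lemma}\label{lem:filtration}
Let $k=k_\alpha$ and $1\leq m<k$. Let $I$ be the largest $i$ such that $v(\beta_i(\alpha))<m$ at some $s$. Then $0\leq I\leq\alpha$ and $\ff_{p^m}(F_\alpha)=k_I$.
\end{lemma}

\begin{proof}
We have $F_\alpha^*\equiv F_\alpha\pmod{p^m}$, and $\beta_0(\alpha)$ is a unit at good points. So $0\leq I\leq\alpha$.

Suppose that $F_\alpha\equiv gA^n\pmod{p^m}$ with $g\in M_w$. Since $F_\alpha\not\equiv0\pmod p$, the weights of the two sides agree modulo $p^{m-1}(p-1)$ by \cite[Th\'eor\`eme~1]{Serre}. Hence $w=k_i$ with $n\equiv\alpha-i\pmod{p^{m-1}}$. As $A^{p^{m-1}}\equiv1\pmod{p^m}$, we get $F_\alpha/A^\alpha\equiv g/A^i\pmod{p^m}$. Thus $I\leq i$.

Conversely, suppose that $f\in M_k$ lies in $(p^m,u^n)$ at every $s$. Its reduction modulo $p$ is divisible by $A^n$, and level one forms lift from characteristic $p\geq5$. So $f=gA^n+pf_1$ with $f_1\in M_k$, and $f_1$ lies in $(p^{m-1},u^n)$ at every $s$. By induction, $f\in A^nM_{k-n(p-1)}+p^mM_k$. Apply this with $f=F_\alpha$ and $n=\alpha-I$.
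\end{proof}

We will also use an elementary estimate. If $x_1,\dots,x_j$ are consecutive integers, then
\begin{equation}\label{eq:product}
v(x_1\cdots x_j)\leq v((j-1)!)+\max_l v(x_l).
\end{equation}
Indeed, if the maximum occurs at $l_0$, then $v(x_l)\leq v(l-l_0)$ for $l\neq l_0$. In particular $v\big(\binom xj\big)\leq\max_{0\leq l<j}v(x-l)$. Recall also that $v(j!)<j/4$ for $j\geq1$.

\section{Bounds for the coefficients}\label{sec:bounds}

From \eqref{eq:newton} and Lemma~\ref{lem:regular} we obtain, for $0\leq b<i$ and all $x$,
\begin{equation}\label{eq:spread}
v(\beta_i(x))\geq\min\Big\{i-b,\ \min_{b\leq y<i}v(\beta_i(y))\Big\}.
\end{equation}
If $k_y>0$, then $k_y-1\geq y+2$. Since $c_i(F_y/A^y)=0$ for $i>y$, it follows that
\begin{equation}\label{eq:transfer}
v(c_i(F_y/A^y))\geq\min\{i,\ v(\beta_i(y))\}\qquad\text{for }i\geq1.
\end{equation}

\begin{lemma}\label{lem:half}
We have $v(\beta_i(y))>i/2$ for $i\geq1$. If $0<h(P)\leq1/2$, then $v(F_y(P))\geq y\,h(P)$, with equality in the discs of good points.
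\end{lemma}

\begin{proof}
Take $b=\lceil i/2\rceil-1$ in \eqref{eq:spread}. Then $i-b>i/2$. For $b\leq y<i$, equation \eqref{eq:betaphi} gives $v(\beta_i(y))\geq y+2>i/2$. This proves the first claim. By \eqref{eq:transfer}, each nonconstant term of $F_y/A^y$ now has positive valuation at $P$. The constant term reduces to the value of $F_0$ at $s$.
\end{proof}

\begin{proposition}\label{prop:bounds}
Put $i_y=\kappa+(p+1)y$. For all $i$ and all $y\geq0$ we have
\begin{gather}
v(\phi_i(y))\geq y+\frac p{p+1}(i-i_y),\label{eq:phi1}\\
v(\beta_i(y))\geq\frac{pi+\kappa}{p+1}-1,\label{eq:beta}\\
v(\phi_i(y))\geq\frac i{p+1}-1,\qquad v(\psi_i(y))\geq\frac{i-\kappa}{p(p+1)}-1.\label{eq:phi2}
\end{gather}
At good points we have
\begin{equation}\label{eq:top}
v(\phi_{i_y}(y))=y,\qquad v\big(\psi_{(p+1)(\kappa+py)}(y)\big)=y.
\end{equation}
Finally, for $i\geq1$ and $x,y\geq0$ we have
\begin{equation}\label{eq:lip}
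v(\beta_i(x)-\beta_i(y))\geq v(x-y)+\frac{pi}{p+1}-1-\log_pi.
\end{equation}
\end{proposition}

\begin{proof}
Let $1/2\leq\tau<p/(p+1)$ be rational. By \eqref{eq:frob} and Lemma~\ref{lem:half},
\[
v_\tau(VF_y/A^y)\geq y(1-\tau)-k_y\tau-y\tau=y-i_y\tau.
\]
Then \eqref{eq:frob2} gives
\[
v_{\tau/p}(V^2F_y/A^y)\geq y-(p+1)(\kappa+py)\,\tau/p.
\]
Both are equalities at good points. Letting $\tau\to p/(p+1)$ proves \eqref{eq:phi1}. If $v_\tau(f)=\mu-j\tau$ on an interval, then at an interior point the minimum defining $v_\tau(f)$ can occur only at $i=j$, and so $v(c_j(f))=\mu$. This proves \eqref{eq:top}.

The bound \eqref{eq:beta} is trivial for $i\leq0$, since $\kappa\leq p+1$. For $0\leq y<i$ it follows from \eqref{eq:betaphi} and \eqref{eq:phi1}. Its right side is at most $i$, so \eqref{eq:spread} with $b=0$ extends it to all $y$.

By \eqref{eq:transfer} and \eqref{eq:beta} we have $v_\tau(F_y/A^y)\geq\frac\kappa{p+1}-1$ for $0<\tau<p/(p+1)$. Two applications of \eqref{eq:frob2} give
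\[
v_h(VF_y/A^y)\geq-1,\qquad v_{h/p}(V^2F_y/A^y)\geq-1-\kappa h/p
\]
for $0<h<1/(p+1)$. Letting $h\to1/(p+1)$ proves \eqref{eq:phi2}.

For $r\geq1$, the $r$-th term in the expansion \eqref{eq:newton} of $\beta_i$ has valuation at least
\[
v(x-y)-\log_pr+\max\Big\{r,\frac{pi}{p+1}-1\Big\}.
\]
Considering $r\leq i$ and $r>i$ separately gives \eqref{eq:lip}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The following interpolation lemma is the source of all of our lower bounds.

\begin{lemma}\label{lem:interp}
Let $f:\Z_p\to\OO[1/p]$ be continuous, and let $a\geq0$, $L\geq1$, $z\geq1$ and $\mu$ be integers. If $\delta=1$, assume that $f(0)=0$ and $p\nmid a$. Suppose that
\begin{enumerate}
\item[(i)] $v(f(y))>\mu+v(z-y)+\delta v(y)$ for $a<y\leq a+L$;
\item[(ii)] $v(\Delta^{L+j}f(y))>\mu+v\big((L+1)\cdots(L+j)\big)$ for $j>\delta$ and $y\geq0$.
\end{enumerate}
Then
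\[
f(z)=z^\delta\binom{z-a-1}{L}\theta,\qquad\text{where}\quad\theta\equiv(-1)^La^{-\delta}f(a)\pmod{p^{\mu+1}}.
\]
\end{lemma}

\begin{proof}
First let $\delta=0$. In the Newton expansion at $a+1$, the terms with $r<L$ form the Lagrange interpolation polynomial at $a+1,\dots,a+L$. For $x$ different from these points we therefore have $f(x)=\binom{x-a-1}{L}\theta(x)$, where
\[
\theta(x)=\sum_{d=1}^L(-1)^{L-d}\binom Ld\frac{d\,f(a+d)}{x-a-d}
+\sum_{j\geq0}\frac{\binom{x-a-1-L}{j}}{\binom{L+j}{j}}\Delta^{L+j}f(a+1).
\]
By (i), the first sum vanishes modulo $p^{\mu+1}$ both for $x=z$ and for $x=a$. By (ii), so do the terms with $j\geq1$. Hence $\theta(z)\equiv\theta(a)=(-1)^Lf(a)$.

If $\delta=1$, consider
\[
\widehat f(x)=\sum_{r\geq0}\binom{x-1}{r}\frac{\Delta^{r+1}f(0)}{r+1}.
\]
By (ii), this series converges uniformly and $\widehat f$ satisfies (ii) for all $j\geq1$. We have $\widehat f(x)=f(x)/x$ for $x\neq0$, so $\widehat f$ satisfies (i) with $\delta=0$. Now apply the first case to $\widehat f$.
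\end{proof}

\begin{proposition}\label{prop:first}
Let $\alpha\geq1$ and $b\geq0$, with $p\nmid b$ if $\kappa=0$. Put $n=\kappa+pb$, and assume \eqref{eq:H1} and \eqref{eq:H2}. Then for $i\geq i_b=n+b$ we have
\[
v(\beta_i(\alpha))\geq n-1+\delta v(\alpha)+v\left(\binom{\alpha-b-1}{n-1}\right).
\]
The inequality is strict if $i>i_b$. It is an equality at good points if $i=i_b$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:interp} to $\beta_i$ with $a=b$, $z=\alpha$ and $L=\mu=n-1$. For $1\leq d\leq L$ we have $b+d<i$. So \eqref{eq:betaphi} and \eqref{eq:phi2} give
\[
v(\beta_i(b+d))\geq k_{b+d}-2+\frac{i_b}{p+1}=\mu+(p-1)d-1+\frac\kappa{p+1}.
\]
Valuations on $\OO$ are integers, so the left side is at least $\mu+(p-1)d-\delta$. Thus (i) follows from \eqref{eq:H1}. Condition (ii) follows from Lemma~\ref{lem:regular} and \eqref{eq:H2}. Finally, \eqref{eq:betaphi} and \eqref{eq:phi1} give
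\[
v(\beta_i(b))\geq\mu+\frac p{p+1}(i-i_b).
\]
By \eqref{eq:top}, this is an equality at good points when $i=i_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\alpha>b$, condition \eqref{eq:H1} forces $\alpha\geq b+n$. Hence $m_b\leq\alpha+2\log_p\alpha<k$, and Lemma~\ref{lem:filtration} applies for $m\leq m_b$. Note that $\delta v(k)=\delta v(\alpha)$. Proposition~\ref{prop:first} shows that $I=i_b$ when $m=m_b$, and that $I<i_b$ when $m<m_b$. The theorem follows because $k_{i_b}=pn-b$.
\end{proof}

We record a convenient way to verify \eqref{eq:H2}.

\begin{lemma}\label{lem:H2}
Suppose that $v(b+d)\leq d$ for all $d\geq1$, and that $p\nmid b$ if $\kappa=0$. Then \eqref{eq:H2} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:product}, it suffices to show that each factor in \eqref{eq:H2} has valuation at most $3j/4$. A factor divisible by $p$ has the form $p(b+d)$ with $0\leq pd-\kappa<j$, and its valuation is at most $d+1$. If $d=0$, then $\kappa=0$ and $j\geq2$. If $d\geq1$ and $\kappa\leq p-3$, then $j\geq3d+1$. If $\kappa=p+1$, then $d\geq2$ and $j\geq5(d-1)$. In each case $d+1\leq3j/4$.
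\end{proof}

\section{Proof of Theorems~\ref{thm:G} and~\ref{thm:E} and Corollary~\ref{cor:range}}\label{sec:asymp}

When $k$ is very close to a small weight, condition \eqref{eq:H1} can fail for all relevant $b$. We then need an analogue of Proposition~\ref{prop:first} for $\gamma_i$. Lemma~\ref{lem:regular} is too weak for this purpose, so we begin with a different bound for the differences.

\begin{proposition}\label{prop:diff}
For $r,t,y\geq0$ we have
\[
v\big(\Delta^r\gamma_{(p+1)t}(y)\big)\geq t-1+\frac34\Big(r-\frac{p-1}{p}\,t\Big).
\]
\end{proposition}

\begin{proof}
Put
\[
\tau=\frac{p+3}{4p(p+1)}\leq\frac1{15},\qquad \xi=1-(p+1)\tau=\frac{3(p-1)}{4p}.
\]
It is enough to show that $v_\tau\big(\Delta^r(VF_y^*/A^y)\big)\geq\frac34r-1$. Let $h(P)=\tau$, and let $R=VA/A$. The form $VA$ has the same value at $(P_j,\omega_j)$ as at $(P,\omega)$. Since $UF_y^*=F_y^*$, equation \eqref{eq:trace} gives
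\begin{equation}\label{eq:sum}
\frac{VF_y^*}{A^y}(P,\omega)=\frac1p\sum_{j=1}^p\frac{F_y^*}{A^y}(P_j,\omega_j)\,Z_j^{\,y},\qquad Z_j=\frac{R(P)}{R(P_j)}.
\end{equation}

We claim that $v(Z_j-1)\geq3/4$. Write $u=u(P)$ and $u(P_j)=Yu$, so that $Y$ is a unit. Every Laurent series $g$ converging on our circle satisfies
\begin{equation}\label{eq:rotate}
v(g(Yu)-g(u))\geq v_\tau(g)+v(Y-1).
\end{equation}
By \eqref{eq:lift} we can write $\varphi(u)=\lambda(u^p)+p\eta(u)$, where $\eta$ has coefficients in $\OO$. From \eqref{eq:frob} we have $v_{1/2}(\varphi)=1/2$. Thus $v(c_i(\eta))\geq(i-1)/2$ for $i\geq1$, and so $v_\tau(\eta)\geq-\tau$. The equation $\varphi(Yu)=\varphi(u)$ and \eqref{eq:rotate} now give
\[
p\tau+v(Y^p-1)\geq1-\tau+v(Y-1).
\]
Since $Y^p-1\equiv(Y-1)^p\pmod{p(Y-1)}$ and $\xi<1$, we obtain $v(Y-1)\geq\xi/(p-1)$.

Next we have $R\equiv1\pmod p$. Also $v(c_i(R))\geq1+\frac p{p+1}(i-p-1)$, by \eqref{eq:phi1} with $\kappa=0$ and $y=1$. Using the first fact for $i\leq p+1$ and the second for $i>p+1$, we find that $v_\tau(R-1)\geq\xi$. (This is a form of the Coleman--Wan lemma \cite[Lemma~2.1]{Wan}.) So $R(P_j)$ is a unit, and \eqref{eq:rotate} gives
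\[
v(Z_j-1)\geq\xi+\frac\xi{p-1}=\frac34,
\]
as claimed.

Lemmas~\ref{lem:regular} and~\ref{lem:half} show that $v(\Delta^l\beta_i(y))\geq\max\{l,i/2\}$. Hence
\[
v_\tau\big(\Delta^l(F_y^*/A^y)\big)\geq(1-2\tau)l\geq\tfrac34l.
\]
To finish, apply to \eqref{eq:sum} the identity
\[
\Delta^r\big(f(y)Z^y\big)=\sum_{l=0}^r\binom rl\Delta^lf(y)\,Z^{y+l}(Z-1)^{r-l}.\qedhere
\]
\end{proof}

For an integer $a\geq1$ define
\begin{equation}\label{eq:tL}
t=\kappa+pa,\qquad L=\Big\lceil\frac{p-1}{p}\,t\Big\rceil-1,\qquad a^+=a+L+1.
\end{equation}
Then $a^+=t$ if $\kappa\leq p-3$, and $a^+=t-1$ if $\kappa=p+1$. If $\kappa=0$, then $L+1=(p-1)a$.

\begin{proposition}\label{prop:second}
With the notation \eqref{eq:tL}, let $z\geq a^+$ be an integer. Suppose that
\begin{align}
\max\{v(z-y),v(y)\}&\leq\min\{y-a,\ 2(a^+-y)\}&&\text{for }a<y<a^+,\label{eq:S1}\\
v(L+d)&\leq(d-1)/2&&\text{for }d\geq1.\label{eq:S2}
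\end{align}
Then at good points we have
\[
v\big(\gamma_{(p+1)t}(z)\big)=t-1+\delta v(z)+v\left(\binom{z-a-1}{L}\right).
\]
\end{proposition}

\begin{proof}
Put $i=(p+1)t$ and $\mu=t-1$. We apply Lemma~\ref{lem:interp} to $\gamma_i$. If $\kappa=0$, then $p\nmid a$ by \eqref{eq:S2} with $d=1$.

For $a\leq y<a^+$, the bound \eqref{eq:phi1} gives
\[
v(\phi_i(y))-\mu\geq1+(p-1)(t-y)-\frac{p\kappa}{p+1}.
\]
Write $d=a^+-y$. The right side equals $(p-1)d+1$ if $\kappa=0$, and equals $(p-1)d$ if $\kappa=p+1$. In the other cases it exceeds $(p-1)(d-1)+3$. Hence
\[
v(\phi_i(y))\geq\mu+4(a^+-y)+\delta.
\]
For $y>a$, the bound \eqref{eq:phi2} gives
\[
v\big(p^{k_y-1}\psi_i(y)\big)\geq k_y-2+a=\mu+(p-1)(y-a)-1\geq\mu+3(y-a).
\]
With \eqref{eq:gammaphi} and \eqref{eq:S1}, the last two displays imply (i). At a good point, \eqref{eq:top} gives $v(p^{k_a-1}\psi_i(a))=\mu$. Since $v(\phi_i(a))>\mu$, we have $v(\gamma_i(a))=\mu$ there.

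For $j>\delta$, Proposition~\ref{prop:diff}, \eqref{eq:product} and \eqref{eq:S2} give
\[
v(\Delta^{L+j}\gamma_i(y))-\mu\ \geq\ \tfrac34(j-1)\ \geq\ v\big((L+1)\cdots(L+j)\big).
\]
If $\delta=0$, the first inequality is strict because $p\nmid t$. If $\delta=1$, the second is strict because $j\geq2$. So (ii) holds, and the proposition follows.
\end{proof}

The next lemma lets us meet the hypotheses of Propositions~\ref{prop:first} and~\ref{prop:second} in short intervals.

\begin{lemma}\label{lem:select}
Let $z$ and $D\geq1$ be integers. Among any $20D$ consecutive positive integers there is an $a$ such that, for $1\leq d\leq D$,
\begin{gather*}
v(z-a-d)\leq d,\qquad v(a+d)\leq d,\\
v(z-a^++d)\leq2d,\qquad v(a^+-d)\leq2d,\qquad v(L+d)\leq(d-1)/2.
\end{gather*}
In particular, $p\nmid a$ if $\kappa=0$.
\end{lemma}

\begin{proof}
Both $a^+-pa$ and $L-(p-1)a$ are constant. So each of the $5D$ conditions excludes at most one residue class of $a$. The moduli are $p^{d+1}$ (twice), $p^{2d}$ (twice) and $p^{\lfloor(d+1)/2\rfloor}$. Their reciprocals have sum at most
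\[
\frac2{p(p-1)}+\frac2{p^2-1}+\frac2{p-1}<\frac7{10}.
\]
At most $14D+5D$ of the integers are therefore excluded.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:G} and~\ref{thm:E}]
Let $k=k_\alpha$, write $w=\ff_{p^m}(F_\alpha)$, and let $W_0$ be the asserted main term. Both $w$ and $W_0$ are nondecreasing in $m$ and at most $k$. For $m=k-1$ we have $W_0=k-O(\log k)$. It therefore suffices to treat $m<k$. In that case $w=k_I=(p-1)I+O(1)$, with $I$ as in Lemma~\ref{lem:filtration}.

Put $m'=m-\delta v(k)$. We have
\begin{equation}\label{eq:crude}
w\leq\rho m+O(1),\qquad W_0\leq\rho\max\{m',0\}+O(1).
\end{equation}
The first bound follows from \eqref{eq:beta}. For the second, if $k>\rho m+p$ we take $k'\in[\rho m,\rho m+p)$ in \eqref{eq:W}. So we may assume that $m$, and hence $\alpha$, is large in terms of $p$.

\medskip
\noindent\emph{The upper bound.}
Let $k'=k_y$ be as in \eqref{eq:W}. If $I\leq y$, then $w\leq k'$. If $I>y$, then \eqref{eq:betaphi}, \eqref{eq:phi2} and \eqref{eq:lip} give
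\[
m>\min\Big\{k'-2+\frac I{p+1},\ \ v(k-k')+\frac{pI}{p+1}-1-\log_pI\Big\}.
\]
Since $I=O(m)$, in either case
\[
w\leq\max\big\{k',\ \rho(m-v(k-k')),\ (p^2-1)(m-k')\big\}+O(\log m).
\]
If $\kappa=0$ and $I\geq1$, then $\beta_I(0)=0$, and \eqref{eq:lip} also gives $w\leq\rho m'+O(\log m)$. Thus $w\leq W_0+O(\log m)$.

\medskip
\noindent\emph{The lower bound.}
Put $D=\lceil3\log_pm\rceil$. As $m$ is large, integers in $[1,2m]$ have valuation at most $D$, and
\begin{equation}\label{eq:large}
v(l+d)\leq(d-1)/2\qquad\text{for }0\leq l\leq2m,\ d>D.
\end{equation}
Choose an integer $z\in[0,2m]$ which maximizes $N:=v(\alpha-z)$; we allow $N=\infty$. Every other integer $y\in[0,2m]$ has $v(\alpha-y)\leq v(y-z)\leq D$.

\medskip
\noindent\textbf{Claim A.} \emph{We have $I\geq(p+1)x-O(D)$ for each real $x$ satisfying one of the following:}
\begin{enumerate}
\item[(A1)] $px\leq m'$ \emph{and} $(p+1)x\leq z$;
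\item[(A2)] $px\leq m'$ \emph{and} $x\geq z+23D$;
\item[(A3)] $px\leq m'-N$ \emph{and} $(p-1)(z-x)\geq N$.
\end{enumerate}

We may assume that $x\geq24D$. Let $b\in[x-23D,x-2D]$ be the integer supplied by Lemma~\ref{lem:select}, applied with $\alpha$ in place of $z$. Then
\[
n=\kappa+pb\leq px-D,\qquad i_b\leq(p+1)x\leq2m.
\]
Condition \eqref{eq:H2} holds by \eqref{eq:large} and Lemma~\ref{lem:H2}. The left side of \eqref{eq:H1} is at most $2d+1<(p-1)d$, except possibly when $b+d=z$. This exception does not occur in cases (A1) and (A2). In case (A3) it is harmless, because
\[
(p-1)(z-b)\geq N+8D>N+1+D.
\]
So Proposition~\ref{prop:first} applies. By \eqref{eq:product}, its binomial coefficient has valuation at most $D$ in cases (A1) and (A2), and at most $N$ in case (A3). Hence $v(\beta_{i_b}(\alpha))<m$ at good points. This gives $I\geq i_b$ and proves the claim.

\medskip
\noindent\textbf{Claim B.} \emph{Suppose that $x\leq\min\{z,m-k_z\}$ and $N+(p-1)x\geq k_z+23p^2D$. Then $\max\{I,z\}\geq(p+1)x-O(D)$.}

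\smallskip
We may assume that $x\geq24pD$. Choose $a\in[x/p-23D,\,x/p-2D]$ by Lemma~\ref{lem:select}, and put $i=(p+1)t$. Then
\[
x-23pD\leq t\leq x-4D.
\]
If $i\leq z$ we are done, so suppose that $i>z$. We have $a^+\leq t<z\leq2m$. Thus \eqref{eq:S1} and \eqref{eq:S2} follow from the choice of $a$ and $D$. At a good point, Proposition~\ref{prop:second} and \eqref{eq:product} give
\[
v(\gamma_i(z))\leq t-1+2D<z\leq k_z-1.
\]
By \eqref{eq:gammaphi}, $\phi_i(z)$ has the same valuation as $\gamma_i(z)$. So \eqref{eq:betaphi} gives
\[
v(\beta_i(z))\leq k_z+t+2D-2<m.
\]
On the other hand, \eqref{eq:lip} and the hypothesis give
\[
v(\beta_i(\alpha)-\beta_i(z))\geq N+pt-1-D\geq k_z+t+23pD-1-D>v(\beta_i(z)).
\]
Therefore $v(\beta_i(\alpha))<m$. This gives $I\geq i$ and proves the claim.

\medskip
We now show that $w\geq W_0-O(D)$. If $m'/p\geq z+23D$, this follows from \eqref{eq:crude} and (A2) with $x=m'/p$. So suppose that $m'/p<z+23D$. If $z=0$, then $W_0=O(D)$ by \eqref{eq:crude}. We may therefore assume that $z\geq1$. Then $v(\alpha)\leq D$, so
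\[
m-D\leq m'\leq m,\qquad m<pz+24pD.
\]
Case (A1) gives
\begin{equation}\label{eq:plateau}
w\geq\min\{k_z,\rho m\}-O(D).
\end{equation}
If $z\geq\alpha$, then $W_0\leq k\leq k_z$, and \eqref{eq:crude} and \eqref{eq:plateau} suffice.

Suppose then that $z<\alpha$, and put $x_1=(m-N)/p$ and $x_2=m-k_z$. Taking $k'=k_z$ in \eqref{eq:W} shows that
\[
W_0\leq\max\big\{k_z,\ (p^2-1)x_1,\ (p^2-1)x_2\big\}.
\]
By \eqref{eq:crude} and \eqref{eq:plateau}, it is enough to prove that
\begin{equation}\label{eq:goal}
\max\{I,z\}\geq(p+1)\max\{x_1,x_2\}-O(D).
\end{equation}
Let $e=x_2-x_1$. Direct computation gives
\[
(p-1)(z-x_1)-N=-e-\kappa,\qquad N+(p-1)x_2-k_z=pe.
\]
If $e<47pD$, then $x=x_1-13pD$ satisfies (A3), and \eqref{eq:goal} follows. If $e\geq47pD$, put $x=\min\{z,x_2\}$. Since $m<pz+24pD$, we have $x\geq x_2-24pD$. Therefore
\[
N+(p-1)x-k_z\geq pe-24p^2D\geq23p^2D,
\]
and \eqref{eq:goal} follows from Claim B.
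\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The upper bound is \eqref{eq:crude} for $m<k$, and is trivial for $m\geq k$. The lower bound follows from Theorem~\ref{thm:G} and the inequality
\[
\max\{k',(p^2-1)(m-k')\}\geq(1-p^{-2})m.
\]
Given $c\in[1-p^{-2},\rho]$, choose $k''=cm+O(1)$ in the prescribed class and put $k=k''+(p-1)p^m$. The maximum in \eqref{eq:W} is $cm+O(1)$ for $k'=k''$. Every other $k'$ has $k'>\rho m$ or $v(k-k')=O(\log m)$. Hence $W(k,m)=cm+O(\log m)$, and $c$ is a limit point.
\end{proof}

\section{Possible refinements}\label{sec:last}

The error term in Theorem~\ref{thm:G} has the correct order. To see this, let $\kappa>0$, let $b$ be a large power of $p$, and take $m=n=\kappa+pb$ and $\alpha=b+p^n$. The hypotheses of Theorem~\ref{thm:exact} hold and its binomial coefficient is a unit. So $\ff_{p^m}(G_k)=\rho m+\kappa/p$. On the other hand, some $k'\in[m,2m]$ with $k'\equiv k\pmod{p-1}$ has $v(k-k')\geq\log_pm-2$. Hence
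\[
\ff_{p^m}(G_k)-W(k,m)\geq\rho\log_pm-O(1).
\]

We have not obtained an exact formula for every pair $(k,m)$. Such a formula would have to account for accidental divisibility by $E_{p-1}$. For instance, the identity $E_{14}=E_4E_{10}$ gives $\ff_{11^m}(G_{14})=4$ for all $m$. Our method evaluates $\beta_i$ at the indices $i=i_b$ because \eqref{eq:top} reduces the question to the nonvanishing of $F_0$ at a supersingular point. We do not know a corresponding statement for the indices between $i_b$ and $i_{b+1}$.

\end{document}
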